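\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}
\title[Connections on nontrivial bundles and Young tableaux]
{Irreducible connections on nontrivial bundles over the Riemann sphere
and descents of Young tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the additive Deligne-Simpson problem with the trivial bundle
replaced by a prescribed bundle
$\mathcal{O}(e_{1})\oplus\cdots\oplus\mathcal{O}(e_{n})$ on the Riemann
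sphere. When two of the residue classes are regular, we solve the problem
for every unbalanced bundle, with no condition on the other classes or on
the eigenvalues. The answer is given by descents of standard Young
tableaux. Irregular singular points with regular semisimple leading terms
are also allowed. For arbitrary residue classes we give a necessary
condition and a sufficient condition which differ by at most $2$ in each
inequality. As applications, we determine the bundles which carry an
indecomposable parabolic structure of a given type with two complete flags,
and show that these existence problems are NP-complete.
\end{abstract}
\maketitle

\section*{Introduction}
A logarithmic connection on the Riemann sphere determines the conjugacy
classes of its residues and the splitting type of its underlying bundle.
This paper asks which combinations of these data come from irreducible
connections.

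We begin with the classical case of the trivial bundle. Given conjugacy
classes $C_{1},\ldots,C_{p}$ in $M(n,\mathbb{C})$, the additive
Deligne-Simpson problem asks for matrices $R_{i}\in C_{i}$ with sum zero
and without a common nontrivial invariant subspace. After the work of
V.~Kostov (see \cite{Kos}), it was solved by W.~Crawley-Boevey \cite{C1} in
terms of the roots of a star-shaped quiver. See \cite{Sa} for a survey of
its extensions to irregular singular points.

The moduli space of connections is stratified by splitting types, and the
trivial bundle accounts for one stratum only. Let us formulate the problem
for the other strata. Fix $n\ge 2$ and
\[
 \mathcal{E}=\mathcal{O}(e_{1})\oplus\cdots\oplus\mathcal{O}(e_{n}),
 \qquad \mathbf{e}=(e_{1}\ge\cdots\ge e_{n}).
\]
We call $\mathcal{E}$ {\em unbalanced} if $e_{1}-e_{n}\ge 2$. Fix distinct
points $x_{1},\ldots,x_{p}\in\mathbb{C}$ and positive integers
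$k_{1},\ldots,k_{p}$, and set $D:=\sum k_{i}x_{i}$, $k:=\deg D$ and
$t_{i}:=z-x_{i}$. The group
$\mathrm{GL}(n,\mathbb{C}[t_{i}]/(t_{i}^{k_{i}}))$ acts by conjugation on
the space of principal parts
$M(n,t_{i}^{-k_{i}}\mathbb{C}[t_{i}]/\mathbb{C}[t_{i}])$. Following
P.~Boalch \cite{Bo}, we take an orbit $C_{i}$ of this action as the local
datum at $x_{i}$. If $k_{i}=1$, this is an arbitrary conjugacy class. If
$k_{i}\ge 2$, we always assume, as in \cite{JMU} and \cite{Bo}, that the
coefficient of $t_{i}^{-k_{i}}$ has $n$ distinct eigenvalues.

\begin{df}[additive Deligne-Simpson problem on $\mathcal{E}$]
A {\em solution} for $\mathbf{C}=(C_{1},\ldots,C_{p})$ on $\mathcal{E}$ is
a connection
$\nabla\colon\mathcal{E}\rightarrow\mathcal{E}\otimes\Omega^{1}(D)$ whose
principal part at each $x_{i}$ lies in $C_{i}$, and which is
{\em irreducible}, i.e., preserves no subbundle other than $0$ and
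$\mathcal{E}$.
\end{df}

The {\em exponents} at $x_{i}$ are the $n$ eigenvalues of $C_{i}$ if
$k_{i}=1$, and the eigenvalues of the residue of a diagonal element of
$C_{i}$ if $k_{i}\ge 2$. A solution can exist only under the
{\em Fuchs relation}, which says that the sum of all exponents is
$-\deg\mathcal{E}$. The exponents are {\em generic} if, for $0<r<n$, no sum
formed by taking $r$ of the $n$ exponents at every pole is an integer.

If $k_{i}=1$, let $\lambda^{i}$ be the partition of $n$ formed by the
degrees of the invariant factors of $C_{i}$. If $k_{i}\ge2$, put
$\lambda^{i}:=(n)$. The transposed partition $\mu^{i}$ is the
{\em spectral type} at $x_{i}$. For a semisimple class it lists the
multiplicities of the eigenvalues. We call $C_{i}$ {\em regular} if
$\mu^{i}=(1^{n})$, and set
\[
 \rho:=\sum_{i\colon C_{i}\text{ is regular}}k_{i}.
\]
Thus $\rho\ge2$ means that two of the residue classes are regular or that
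there is a pole of higher order.

An integer $a$ is a {\em descent} of a standard Young tableau $T$ if $a+1$
lies in a lower row than $a$. Let $\Des T$ be the set of descents. For a
collection $\mathbf{T}=(T_{1},\ldots,T_{p})$ of standard Young tableaux of
shapes $\mu^{1},\ldots,\mu^{p}$, put
\[
 \des_{a}(\mathbf{T}):=\sum_{i\colon a\in\Des T_{i}}k_{i}
 \qquad(a=1,\ldots,n-1).
\]

\begin{df}[admissible sequence]
A sequence $(d_{1},\ldots,d_{n})$ of integers is {\em admissible} if there
exists such a collection $\mathbf{T}$ with
\[
 d_{a}-d_{a+1}+2\le\des_{a}(\mathbf{T})\qquad(a=1,\ldots,n-1).
\]
\end{df}

Our main result reads as follows.

\begin{thm}[see Theorem \ref{main}]\label{intromain}
Let $\mathcal{E}$ be unbalanced and $\rho\ge2$. Then there is a solution
for $\mathbf{C}$ on $\mathcal{E}$ if and only if the Fuchs relation holds
and $\mathbf{e}$ is admissible. The same is true for every $\rho$ if
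$e_{a}-e_{a+2}>k-2$ for $a=1,\ldots,n-2$.
\end{thm}

The classes may be resonant or nilpotent. In contrast with the case of the
trivial bundle, the Fuchs relation is the only condition on the exponents.
Without any hypothesis on $\rho$ we have two bounds.

\begin{thm}[see Theorems \ref{necessary} and \ref{sufficient}]
\label{introbounds}
Assume the Fuchs relation.
\begin{enumerate}
\item If there is a solution on $\mathcal{E}$, then some $\mathbf{T}$
satisfies
\[
 e_{a}-e_{a+1}+\min\{\rho,2\}\le\des_{a}(\mathbf{T})
 \qquad(a=1,\ldots,n-1).
\]
\item If $\mathbf{e}$ is admissible and $e_{1}-e_{n}\ge3$, then there is a
solution on $\mathcal{E}$.
\end{enumerate}
\end{thm}

Admissibility is not necessary when $\rho=1$ (Example \ref{sharp}). For
$\rho=1$ we obtain an exact criterion if the $e_{a}$ are distinct and the
exponents are generic (Theorem \ref{oneregular}). In the other cases with
$\rho\le 1$ we do not close the gap between the two bounds. Balanced
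bundles are considered here only for generic exponents.

Let us compare these theorems with earlier results. For an irreducible
logarithmic connection the inequalities $e_{a}-e_{a+1}\le k-2$ are
classical, see Anosov and Bolibruch \cite{AB} and Theorem 3.2.1 in
\cite{GS}. They do not involve the residues. The closest work is that of
E.~Letellier \cite{L}, who studied indecomposable parabolic structures and
Higgs fields with generic residues on a fixed $\mathcal{E}$, as a
generalization of Kac's theory for star-shaped quivers. He expressed their
number over a finite field through counts of automorphisms of $\mathcal{E}$
with given Jordan types, and evaluated it in rank two, which decides the
existence in that rank. Biswas, Dan and Paul \cite{BDP} gave a criterion on
a fixed bundle for residues which commute with all its endomorphisms,
without irreducibility. H.~Larson and S.~Vemulapalli \cite{LV} determined
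the splitting types of line bundles on general curves in Hirzebruch
surfaces. Their inequality is the special case of admissibility in which
every $\mu^{i}$ is $(1^{n})$ or $(n-1,1)$, see Remark \ref{remLV}. To our
knowledge, no criterion in arbitrary rank was known for unbalanced bundles
with given residue classes.

Our results decide when the set counted by Letellier is non-empty over
$\mathbb{C}$, provided that two flags are complete (Theorem
\ref{parabolic}). On the trivial bundle such a question is answered by
Kac's theorem \cite{Kac}, and reflections test the answer in time
polynomial in $n$ and $p$. On general bundles there is no criterion of this
kind unless $\mathrm{P}=\mathrm{NP}$.

\begin{thm}[see Theorem \ref{np}]
It is NP-complete to decide whether a given unbalanced bundle carries an
irreducible logarithmic connection with given residue classes, two of which
are regular. This holds even if every class has a single eigenvalue and all
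integers are written in unary.
\end{thm}

Lastly we comment on monodromy. The multiplicative Deligne-Simpson problem,
in which the bundle is not prescribed, was solved by Crawley-Boevey and
Hubery \cite{CH} and by Shu \cite{Sh}. Suppose that all $k_{i}=1$ and that
the exponents have real parts in $[0,1)$. Then our solutions are the
canonical extensions of the irreducible local systems with local
monodromies in $\exp(-2\pi\sqrt{-1}\,C_{i})$. Hence Theorem \ref{intromain}
lists the unbalanced splitting types of these extensions whenever two local
monodromies are regular.

\section{Connections on a split bundle}
In this section we rewrite the problem in terms of rational matrices.

Let $v_{1},\ldots,v_{n}$ be the standard frame of $\mathcal{E}$ over
$\mathbb{C}$, so that the $z^{e_{a}}v_{a}$ form a frame at $\infty$. Write
$\nabla=d+A(z)\,dz$, that is, $\nabla v_{a}=\sum_{b}A_{ba}v_{b}\,dz$. The
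entries of $A$ are rational functions whose poles in $\mathbb{C}$ are
bounded by $D$. The connection is holomorphic at $\infty$ if and only if
\begin{equation}\label{infty}
 A_{ba}=O(z^{e_{b}-e_{a}-2})\quad(b\neq a),\qquad
 A_{aa}=-e_{a}z^{-1}+O(z^{-2})
\end{equation}
as $z\rightarrow\infty$. Taking the trace gives the Fuchs relation. We
denote the matrix units by $E_{ba}$.

Suppose $k_{i}\ge2$. By the splitting lemma (see \cite{W}), a gauge
transformation in $\mathrm{GL}(n,\mathbb{C}[\![t_{i}]\!])$ makes $\nabla$
diagonal. It acts on the principal part by conjugation. The $n$ summands
have distinct leading terms, so they are pairwise non-isomorphic over
$\mathbb{C}(\!(t_{i})\!)$. Therefore the completion at $x_{i}$ of an
invariant subbundle is the sum of some of them.

\begin{lem}\label{sub}
Let $\nabla$ be a connection on $\mathcal{E}$ with principal parts in
$\mathbf{C}$.
\begin{enumerate}
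\item If $k_{i}\ge2$, an invariant subbundle is determined by its fibre at
$x_{i}$, which is a sum of eigenlines of the leading coefficient.
\item If the exponents are generic, $\nabla$ is irreducible.
\end{enumerate}
\end{lem}
\begin{proof}
The first assertion follows from the preceding paragraph. By the residue
theorem for the determinant, the degree of an invariant subbundle of rank
$r$ is minus a sum of $r$ exponents from every pole. This gives the second.
\end{proof}

\section{A review of tableaux and matrix completions}
This section collects the facts on a single orbit which we shall use. They
are classical in substance. See Chapter 7 of \cite{St} for tableaux, and
\cite{KR}, \cite{KL} for triangular completions of Jordan matrices. We
include proofs of the forms that we need.

\subsection{Path systems and descents}
We write $\nu\le\lambda$ for the dominance order on partitions of $n$. It
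is equivalent to
\begin{equation}\label{dominance}
 \sum_{j}\max\{0,\nu_{j}-m\}\le\sum_{j}\max\{0,\lambda_{j}-m\}
 \qquad\text{for all }m\ge1.
\end{equation}
A composition is compared after sorting its parts. Recall that a
semistandard tableau of shape $\lambda$ and content $\nu$ exists if and
only if $\nu\le\lambda$.

\begin{df}[path system]
A {\em path system} is a set $\Gamma$ of arrows $a\rightarrow b$ with
$1\le a<b\le n$, no two of which have the same source or the same target.
It divides $\{1,\ldots,n\}$ into directed paths, some of which may be
single vertices. Their numbers of vertices form a partition $\nu(\Gamma)$.
For $I\subset\{1,\ldots,n-1\}$ we write $\nu(I)$ for the partition of the
system $\{a\rightarrow a+1\mid a\in I\}$.
\end{df}

For $\nu=\nu(\Gamma)$, the left side of (\ref{dominance}) is the number of
directed paths with $m$ arrows contained in $\Gamma$.

\begin{lem}\label{tableau}
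We have $\nu(I)\le\lambda$ if and only if $I\subset\Des T$ for some
standard tableau $T$ whose shape is the transpose of $\lambda$.
\end{lem}
\begin{proof}
Let $\nu$ be the composition whose proper partial sums are the elements of
$\{1,\ldots,n-1\}\backslash I$. Standardization identifies the semistandard
tableaux of shape $\lambda$ and content $\nu$ with the standard tableaux of
shape $\lambda$ having no descent in $I$. Transposition replaces the set of
descents by its complement.
\end{proof}

\subsection{Elements with a prescribed lower triangular part}
\begin{lem}\label{krylov}
Let $R\in M(n,\mathbb{C})$ have invariant factors of degrees
$\lambda_{1}\ge\lambda_{2}\ge\cdots$, and let
$\nu=(\nu_{1},\ldots,\nu_{r})$ be a composition of $n$. Then
$\nu\le\lambda$ if and only if there are vectors $u_{1},\ldots,u_{r}$ such
that
\[
 R^{l}u_{j}\qquad(1\le j\le r,\ 0\le l<\nu_{j})
\]
form a basis. In this case they can be chosen so that, for every $m$, the
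basis vectors with $j\le m$ span an $R$-invariant subspace.
\end{lem}
\begin{proof}
Regard $V=\mathbb{C}^{n}$ as a $\mathbb{C}[y]$-module through $R$. It is a
direct sum of cyclic modules with generators $w_{1},\ldots,w_{q}$ and
annihilators $(f_{1}),\ldots,(f_{q})$, where $f_{j+1}\mid f_{j}$ and
$\deg f_{j}=\lambda_{j}$. A submodule with $m$ generators has at most $m$
invariant factors, and the $j$-th one divides $f_{j}$. Its dimension is
thus at most $\lambda_{1}+\cdots+\lambda_{m}$. Hence a basis as above
forces $\nu\le\lambda$.

Conversely let $\nu\le\lambda$. We use induction on $r$. Delete the entries
$r$ from a semistandard tableau of shape $\lambda$ and content $\nu$. The
remaining shape $\lambda'$ satisfies
$\lambda_{j+1}\le\lambda'_{j}\le\lambda_{j}$ and
$(\nu_{1},\ldots,\nu_{r-1})\le\lambda'$. Put $f_{q+1}:=1$ and
$w_{q+1}:=0$. Choose polynomials $g_{j}$ of degree $\lambda'_{j}$ with
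$f_{j+1}\mid g_{j}\mid f_{j}$, and let $V'$ be the submodule generated by
\[
 w'_{j}:=(f_{j}/g_{j})w_{j}-w_{j+1}\qquad(j=1,\ldots,q).
\]
Since $g_{j}w'_{j}=0$, the module $V'$ is a quotient of
$\bigoplus_{j}\mathbb{C}[y]/(g_{j})$, which has dimension $n-\nu_{r}$. The
module $V/V'$ is generated by $w_{1}$ and killed by
$\prod_{j}f_{j}/g_{j}$, so its dimension is at most $\nu_{r}$. Both bounds
must be attained. Thus $V'$ has the invariant factors $g_{j}$, and $V/V'$
is cyclic of dimension $\nu_{r}$. Take $u_{r}:=w_{1}$ and apply the
induction hypothesis to $V'$.
\end{proof}

\begin{prop}\label{completion}
\begin{enumerate}
\item Let $k_{i}=1$ and let $\Gamma$ be a path system with
$\nu(\Gamma)\le\lambda^{i}$. For any nonzero numbers $c_{ba}$, the class
$C_{i}$ contains a matrix whose strictly lower triangular part is
$\sum_{(a\rightarrow b)\in\Gamma}c_{ba}E_{ba}$.
\item Let $k_{i}\ge2$. For any units $c_{a}$ of
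$\mathbb{C}[t_{i}]/(t_{i}^{k_{i}})$, the orbit $C_{i}$ contains an element
whose strictly lower triangular part is
$t_{i}^{-k_{i}}\sum_{a=1}^{n-1}c_{a}E_{a+1,a}$.
\end{enumerate}
\end{prop}
\begin{proof}
By diagonal conjugation it is enough to treat the case where all the
coefficients are $1$.

(1) Number the paths of $\Gamma$ in the increasing order of their last
vertices, and apply the last assertion of Lemma \ref{krylov} to
$R\in C_{i}$. Label $u_{j},Ru_{j},\ldots$ by the successive vertices of the
$j$-th path. If $a\rightarrow b$ is an arrow, $R$ sends the $a$-th basis
vector to the $b$-th. If $a$ is the last vertex of the $j$-th path, the
image of the $a$-th basis vector involves only the first $j$ paths, and all
their vertices are at most $a$.

(2) Write an element of $C_{i}$ as $t_{i}^{-k_{i}}B$. If $u$ is a cyclic
vector of $B(0)$, then $u,Bu,\ldots,B^{n-1}u$ is a basis over
$\mathbb{C}[t_{i}]/(t_{i}^{k_{i}})$, in which $B$ is a companion matrix.
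\end{proof}

\section{Staircases of irreducible connections}
In this section we derive the necessary condition. We first select a few
entries of the connection matrix which control the invariant factors of all
residues at once. Then we distribute the poles of these entries among the
differences $e_{a}-e_{a+1}$.

\subsection{Corners and their poles}
Let $\nabla=d+A\,dz$ be a solution on $\mathcal{E}$. Put $b_{0}:=1$. As
long as $b_{s-1}<n$, define
\begin{align*}
 b_{s}&:=\max\{b\mid A_{ba}\neq0\text{ for some }a\le b_{s-1}\},\\
 a_{s}&:=\min\{a\mid A_{b_{s}a}\neq0\}.
\end{align*}
The subbundle $\bigoplus_{a\le b_{s-1}}\mathcal{O}(e_{a})$ is not
invariant, so $b_{s}$ exists and $b_{s}>b_{s-1}$. The process ends with
$b_{S}=n$ for some $S$. We have $a_{s}\le b_{s-1}$, and the maximality of
$b_{s-1}$ gives $a_{s}>b_{s-2}$ for $s\ge2$. Thus
\begin{equation}\label{interlace}
 1=a_{1}<a_{2}\le b_{1}<a_{3}\le b_{2}<\cdots<a_{S}\le b_{S-1}<b_{S}=n.
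\end{equation}
We call $A_{b_{s}a_{s}}$ the $s$-th {\em corner}. By construction,
\begin{equation}\label{corner}
 A_{ba}=0\quad\text{if }a\le a_{s},\ b\ge b_{s}\text{ and }
 (a,b)\neq(a_{s},b_{s}).
\end{equation}
Let $\Gamma_{i}$ be the set of arrows $a_{s}\rightarrow b_{s}$ for which
the $s$-th corner has a pole at $x_{i}$. It is a path system by
(\ref{interlace}).

\begin{prop}\label{staircase}
\begin{enumerate}
\item The $s$-th corner has at least $e_{a_{s}}-e_{b_{s}}+2$ poles, counted
with multiplicity.
\item We have $\nu(\Gamma_{i})\le\lambda^{i}$ for every $i$.
\end{enumerate}
\end{prop}
\begin{proof}
A corner is a nonzero rational function, so (1) follows from (\ref{infty}).
In (2) we may assume $k_{i}=1$. Let $R$ be the residue at $x_{i}$, and let
$c_{0}\rightarrow c_{1}\rightarrow\cdots\rightarrow c_{m}$ be a maximal
path of $\Gamma_{i}$. By (\ref{corner}) and induction on $l\le m$, the
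vector $R^{l}v_{c_{0}}$ is a nonzero multiple of $v_{c_{l}}$ plus a
combination of the $v_{c}$ with $c<c_{l}$. These vectors, taken over all
maximal paths, therefore form a basis, and Lemma \ref{krylov} applies.
\end{proof}

\subsection{From corners to descents}
\begin{thm}\label{necessary}
Suppose that there is a solution for $\mathbf{C}$ on $\mathcal{E}$. Then
there exists $\mathbf{T}$ with
\[
 e_{a}-e_{a+1}+\min\{\rho,2\}\le\des_{a}(\mathbf{T})
 \qquad(a=1,\ldots,n-1).
\]
If $e_{a}-e_{a+2}>k-2$ for $a=1,\ldots,n-2$, then $\mathbf{e}$ is
admissible.
\end{thm}
\begin{proof}
Put $\rho':=\min\{\rho,2\}$ and
$c_{a}:=\max\{0,e_{a}-e_{a+1}+\rho'-\rho\}$. Let $P_{s}$ be the set of $i$
such that $C_{i}$ is not regular and the $s$-th corner has a pole at
$x_{i}$. These poles are simple, so Proposition \ref{staircase} gives
$\#P_{s}\ge e_{a_{s}}-e_{b_{s}}+2-\rho$. Since $\rho'-\rho\le0$, we obtain
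\begin{equation}\label{budget}
 \sum_{a=a_{s}}^{b_{s}-1}c_{a}
 \le\max\{0,e_{a_{s}}-e_{b_{s}}+\rho'-\rho\}\le\#P_{s}.
\end{equation}

For $1\le a\le n-1$ let $s(a)$ be the index with
$b_{s(a)-1}\le a<b_{s(a)}$. For $s=1,2,\ldots,S$ in turn, we choose subsets
$Q_{a}\subset P_{s}$ with $\#Q_{a}=c_{a}$, one for each $a$ with $s(a)=s$,
so that
\begin{itemize}
\item[(i)] these subsets are pairwise disjoint,
\item[(ii)] if $a_{s}<b_{s-1}$, they are also disjoint from
$Q_{b_{s-1}-1}$.
\end{itemize}
This is possible by (\ref{budget}), because in case (ii) the term
$c_{b_{s-1}-1}$ occurs on its left side.

Fix $i$ with $C_{i}$ not regular, and put $I_{i}:=\{a\mid i\in Q_{a}\}$. By
(i), the map sending $a$ to the arrow $a_{s(a)}\rightarrow b_{s(a)}$ is an
injection of $I_{i}$ into $\Gamma_{i}$. Suppose $a,a+1\in I_{i}$ and put
$s:=s(a)$. Then (i) forces $s(a+1)=s+1$ and $a+1=b_{s}$. Since $Q_{a}$ and
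$Q_{a+1}$ meet, (ii) forces $a_{s+1}=b_{s}$. Thus the injection sends
consecutive arrows to consecutive arrows. For every $m$ it therefore embeds
the set of paths with $m$ arrows for $I_{i}$ into that for $\Gamma_{i}$. By
(\ref{dominance}) and Proposition \ref{staircase},
\[
 \nu(I_{i})\le\nu(\Gamma_{i})\le\lambda^{i}.
\]
Lemma \ref{tableau} gives $T_{i}$ with $I_{i}\subset\Des T_{i}$. For
regular $C_{i}$, the tableau $T_{i}$ is a column and every $a$ is a
descent. Hence
$\des_{a}(\mathbf{T})\ge\rho+c_{a}\ge e_{a}-e_{a+1}+\rho'$.

Now assume $e_{a}-e_{a+2}>k-2$ for all $a$. A corner has at most $k$ poles,
so $b_{s}=a_{s}+1$ for all $s$. The corners are then exactly the entries
$A_{a+1,a}$, and admissibility follows directly from Proposition
\ref{staircase} and Lemma \ref{tableau}.
\end{proof}

\section{Connections of Hessenberg form}
We now construct connections from tableaux. No hypothesis on $\rho$ is
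needed for this.

\subsection{Construction with prescribed principal parts}
The following proof corrects the principal parts along successive
diagonals, in the manner of the Drinfeld-Sokolov reduction \cite{DS}.

\begin{prop}\label{construction}
Suppose that $e_{1}>e_{n}$, that the Fuchs relation holds, and that
$\mathbf{T}$ satisfies $e_{a}-e_{a+1}+2\le\des_{a}(\mathbf{T})$ for all
$a$. Put
\[
 \theta_{a}:=\prod_{i\colon a\in\Des T_{i}}(z-x_{i})^{-k_{i}},\qquad
 N:=\sum_{a=1}^{n-1}\theta_{a}E_{a+1,a}.
\]
Then $\mathcal{E}$ has a connection $d+A\,dz$ with principal parts in
$\mathbf{C}$ such that $A-N$ is upper triangular.
\end{prop}
\begin{proof}
We identify a principal part at $x_{i}$ with a polynomial in $t_{i}^{-1}$
without constant term. Let $N^{(i)}$ be the principal part of $N$ at
$x_{i}$. Then $N=\sum_{i}N^{(i)}$, since $N$ vanishes at $\infty$. By Lemma
\ref{tableau} and Proposition \ref{completion} there are
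$A^{(i)}\in C_{i}$ such that $A^{(i)}-N^{(i)}$ is upper triangular. We
shall modify them so that $A:=\sum_{i}A^{(i)}$ satisfies (\ref{infty}).

Give $E_{ab}$ the {\em height} $b-a$. Let $\mathfrak{g}(h)$ be the span of
the matrix units of height $h$, and $\mathfrak{l}(h)$ the span of those
among them with $e_{a}=e_{b}$. Let $\pi_{h}$ be the coordinate projection
onto $\mathfrak{l}(h)$. Below the diagonal, (\ref{infty}) holds because
$\theta_{a}=O(z^{-\des_{a}(\mathbf{T})})$. For the entries $A_{ba}$ with
$e_{b}>e_{a}$ it holds because $A=O(z^{-1})$. The remaining conditions are
\begin{equation}\label{height}
 \pi_{h}\Bigl(\diag(e_{1},\ldots,e_{n})+\sum_{i}\Res A^{(i)}\Bigr)=0
 \qquad(h=0,\ldots,n-1).
\end{equation}

We achieve them by induction on $h$. Conjugate $A^{(i)}$ by $1+X_{i}$,
where
$X_{i}\in\mathfrak{g}(h+1)\otimes\mathbb{C}[t_{i}]/(t_{i}^{k_{i}})$. This
keeps the components of height less than $h$, and adds $[X_{i},N^{(i)}]$ to
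the component of height $h$. For $h=0$ the left side of (\ref{height}) has
trace zero by the Fuchs relation. So it suffices to show that the image of
\[
 (X_{i})_{i}\longmapsto\pi_{h}\sum_{i}\Res\,[X_{i},N^{(i)}]
\]
is $\mathfrak{l}(h)$ for $h>0$, and the traceless part of $\mathfrak{l}(0)$
for $h=0$.

Let $Y\in\mathfrak{l}(-h)$ be orthogonal to this image under the trace
form. Then $\Res\tr(X_{i}[N^{(i)},Y])=0$ for all $X_{i}$. As $[N^{(i)},Y]$
has height $-h-1$, it vanishes. Summing over $i$ gives $[N,Y]=0$. Over
$\mathbb{C}(z)$ the matrix $N$ is regular nilpotent, so $Y$ is a polynomial
in $N$. By comparing heights, $Y=cN^{h}$ with $c\in\mathbb{C}(z)$. If
$h=0$, then $Y$ is a scalar, as required. Let $h>0$. Since $e_{1}>e_{n}$,
there is an index $a$ with $e_{a}>e_{a+h}$. The $(a+h,a)$ entry is zero for
$Y$ and nonzero for $N^{h}$. Hence $c=0$.
\end{proof}

\subsection{Degeneration to a cyclic Higgs field}
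On an unbalanced bundle we can change the upper right entry without
changing any principal part. We let this entry tend to infinity and pass to
a Higgs field through $\lambda$-connections (see \cite{Si}). Cyclic Higgs
fields are a standard tool. For instance they are used in \cite{Hit} to
realize splitting types when no residues are prescribed.

\begin{prop}\label{irreducible}
Let $\nabla$ be the connection of Proposition \ref{construction}. Suppose
that $e_{1}-e_{n}\ge3$, or that $e_{1}-e_{n}=2$ and $\rho\ge1$. In the
first case put $q:=z-x$, where $x\in\mathbb{C}$ is not one of the $x_{i}$,
and in the second put $q:=1$. Then
\[
 \nabla^{s}:=\nabla+s\,q\,E_{1n}\,dz
\]
is a solution for some $s\in\mathbb{C}$.
\end{prop}
\begin{proof}
By (\ref{infty}), every $\nabla^{s}$ is a connection on $\mathcal{E}$ with
the same principal parts as $\nabla$. Assume that all of them are
reducible.

The automorphism $\delta(\tau):=\diag(\tau^{-1},\ldots,\tau^{-n})$ of
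$\mathcal{E}$ acts on $\mathfrak{g}(h)$ by $\tau^{h}$. Write $A[h]$ for the
component of $A$ of height $h$, and put $\Phi:=N+qE_{1n}$. Then
\[
 \mathcal{D}_{\tau}
 :=\tau\,\delta(\tau)\,\nabla^{\tau^{-n}}\,\delta(\tau)^{-1}
 =\tau d+\Bigl(\Phi+\sum_{h\ge0}\tau^{h+1}A[h]\Bigr)dz.
\]
This family of operators
$\mathcal{E}\rightarrow\mathcal{E}\otimes\Omega^{1}(D)$ is polynomial in
$\tau$, and $\mathcal{D}_{0}=\Phi\,dz$.

Let $\mathsf{Q}$ be the Quot scheme of subsheaves
$\mathcal{F}\subset\mathcal{E}$ of a fixed rank $r$, $0<r<n$, and a fixed
degree. It is projective. The map
$\mathcal{F}\rightarrow(\mathcal{E}/\mathcal{F})\otimes\Omega^{1}(D)$
induced by $\mathcal{D}_{\tau}$ is $\mathcal{O}$-linear. Since the
universal quotient is flat, the pairs $(\mathcal{F},\tau)$ for which this
map vanishes form a closed subset
$Z\subset\mathsf{Q}\times\mathbb{A}^{1}$. There are only countably many
choices of rank and degree. For one of them the image of $Z$ in
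$\mathbb{A}^{1}$ is infinite, and being closed it contains $0$. Thus $\Phi$
has an invariant subspace of dimension $r$ over $\mathbb{C}(z)$, and its
characteristic polynomial
\[
 y^{n}-\varphi,\qquad\varphi:=q\,\theta_{1}\cdots\theta_{n-1},
\]
is reducible. But this polynomial is irreducible whenever the order of
$\varphi$ at some point is prime to $n$. If $e_{1}-e_{n}\ge3$, the order at
$x$ is $1$. If some $C_{i}$ with $k_{i}=1$ is regular, the order at $x_{i}$
is $1-n$. In these cases we have a contradiction.

It remains to treat the case where some $k_{i}\ge2$. The leading
coefficient at $x_{i}$ does not depend on $s$. By Lemma \ref{sub} we can
choose $\mathsf{Q}$ and a subspace $W$ of the fibre at $x_{i}$ such that,
for infinitely many $s$, there is a $\nabla^{s}$-invariant subbundle
$\mathcal{F}_{s}\in\mathsf{Q}$ with fibre $W$. By the same lemma
$\mathcal{F}_{s}$ is unique. The pairs $(\mathcal{F}_{s},s)$ form a locally
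closed subset of $\mathsf{Q}\times\mathbb{A}^{1}$ whose projection to
$\mathbb{A}^{1}$ is injective and has infinite image. In characteristic
zero this implies that $s\mapsto\mathcal{F}_{s}$ is a rational map.

Hence $\mathcal{G}(\tau):=\delta(\tau)\mathcal{F}_{\tau^{-n}}$ extends to a
morphism $\mathbb{A}^{1}\rightarrow\mathsf{Q}$ whose graph lies in $Z$. For
a primitive $n$-th root of unity $\zeta$ we have
$\mathcal{G}(\zeta\tau)=\delta(\zeta)\mathcal{G}(\tau)$. So
$\mathcal{G}(0)$ is invariant under both $\Phi$ and $\delta(\zeta)$. As
$\delta(\zeta)$ has distinct eigenvalues, the generic fibre of
$\mathcal{G}(0)$ is spanned by $r$ of the $v_{a}$. This is impossible,
because $\Phi$ permutes the lines $\mathbb{C}(z)v_{a}$ cyclically.
\end{proof}

Propositions \ref{construction} and \ref{irreducible}, together with Lemma
\ref{sub} (2), give the sufficient condition.

\begin{thm}\label{sufficient}
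Suppose that the Fuchs relation holds and $\mathbf{e}$ is admissible. Then
there is a solution for $\mathbf{C}$ on $\mathcal{E}$ in each of the
following cases:
\begin{enumerate}
\item $e_{1}-e_{n}\ge3$,
\item $e_{1}-e_{n}=2$ and $\rho\ge1$,
\item $e_{1}-e_{n}\ge1$ and the exponents are generic.
\end{enumerate}
\end{thm}

\section{Existence of irreducible connections}
In this section we combine the two conditions into exact criteria.

\subsection{The main theorem}
\begin{thm}\label{main}
Let $\mathcal{E}$ be unbalanced. Assume that $\rho\ge2$, or that
$e_{a}-e_{a+2}>k-2$ for $a=1,\ldots,n-2$. Then there is a solution for
$\mathbf{C}$ on $\mathcal{E}$ if and only if the Fuchs relation holds and
$\mathbf{e}$ is admissible. For generic exponents this remains true when
$e_{1}-e_{n}=1$.
\end{thm}
\begin{proof}
Necessity is Theorem \ref{necessary}. Sufficiency follows from Theorem
\ref{sufficient}, once we check that $\rho\ge1$ when $e_{1}-e_{n}=2$ and
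the second assumption holds. If $n=2$, some $T_{i}$ has a descent and is
therefore a column. If $n\ge3$, then $2\ge e_{1}-e_{3}>k-2$, so $k\le3$.
Admissibility gives $e_{a}-e_{a+1}\le k-2$. It follows that $k=3$, and then
that $e_{a}-e_{a+1}=1$ for all $a$. So $\des_{a}(\mathbf{T})=k$ for all
$a$, and every $T_{i}$ is a column.
\end{proof}

\begin{exa}
Take three simple poles with spectral types $(1^{4})$, $(1^{4})$, $(2,2)$.
The bound $e_{a}-e_{a+1}\le1$ leaves four unbalanced bundles up to twist.
The two standard tableaux of shape $(2,2)$ have the descent sets $\{2\}$
and $\{1,3\}$. Hence only
$\mathcal{O}(1)\oplus\mathcal{O}^{2}\oplus\mathcal{O}(-1)$ occurs, and it
occurs for all exponents which satisfy the Fuchs relation.
\end{exa}

For hook shapes the criterion is a system of linear inequalities. Put
$r_{i}:=n-\mu^{i}_{1}$.

\begin{cor}\label{hooks}
If there is a solution on $\mathcal{E}$, then for every
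$I\subset\{1,\ldots,n-1\}$,
\[
 \sum_{a\in I}\bigl(e_{a}-e_{a+1}+\min\{\rho,2\}\bigr)
 \le\sum_{i=1}^{p}k_{i}\min\{r_{i},\#I\}.
\]
Suppose that $\mathcal{E}$ is unbalanced, $\rho\ge2$, and
$\mu^{i}=(n-r_{i},1^{r_{i}})$ for all $i$. Then these inequalities and the
Fuchs relation are also sufficient.
\end{cor}
\begin{proof}
If $a$ is a descent, $a+1$ is not in the first row. So
$\#\Des T_{i}\le r_{i}$, and Theorem \ref{necessary} gives the
inequalities. For the converse we use the Gale-Ryser theorem \cite{Ga}: a
$(0,1)$-matrix with row sums $m_{a}$ and column sums at most $r_{j}$ exists
if and only if $\sum_{a\in I}m_{a}\le\sum_{j}\min\{r_{j},\#I\}$ for all
$I$. Apply it with $m_{a}=e_{a}-e_{a+1}+2$ and with $k_{i}$ columns for the
pole $x_{i}$. Every set of $r_{i}$ indices is the descent set of a tableau
of shape $(n-r_{i},1^{r_{i}})$, and $r_{i}=n-1$ if $k_{i}\ge2$. Hence
$\mathbf{e}$ is admissible.
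\end{proof}

\begin{rem}\label{remLV}
If all $C_{i}$ are regular, which is the setting of \cite{JMU},
admissibility says $e_{a}-e_{a+1}\le k-2$. So in this case the classical
bound is exact for unbalanced bundles, whatever the exponents. More
generally, let $\rho\ge2$ and let the non-regular classes be $l$ classes of
type $(n-1,1)$. Then admissibility says
\[
 \sum_{a}\max\{0,e_{a}-e_{a+1}-(\rho-2)\}\le l.
\]
This is the inequality found in \cite{LV} for curves on the Hirzebruch
surface $\mathbb{F}_{\rho-2}$ which meet the directrix in degree $l$.
\end{rem}

\subsection{The case of one regular class}
\begin{thm}\label{oneregular}
Suppose that $\rho=1$, that $e_{1}>\cdots>e_{n}$, and that the exponents
are generic and satisfy the Fuchs relation. Then there is a solution on
$\mathcal{E}$ if and only if $(e_{\sigma(1)},\ldots,e_{\sigma(n)})$ is
admissible for some permutation $\sigma$ with $\sigma(1)=1$.
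\end{thm}
\begin{proof}
All poles are simple. Let $C_{1}$ be the regular class.

Given a solution, list $a_{1},b_{1},a_{2},b_{2},\ldots,a_{S},b_{S}$,
omitting $a_{s+1}$ when it equals $b_{s}$. By (\ref{interlace}) no index is
repeated. Append the remaining indices in decreasing order, and call the
resulting list $\sigma(1),\ldots,\sigma(n)$. The steps with
$\sigma(a)<\sigma(a+1)$ are exactly the arrows $a_{s}\rightarrow b_{s}$.
Let $I_{i}$ be the set of $a$ for which $\sigma(a)\rightarrow\sigma(a+1)$
belongs to $\Gamma_{i}$. Then $\nu(I_{i})=\nu(\Gamma_{i})\le\lambda^{i}$,
so we can choose $T_{i}$ with $I_{i}\subset\Des T_{i}$. At the increasing
steps the required inequality is Proposition \ref{staircase} (1). At the
other steps we have $e_{\sigma(a)}-e_{\sigma(a+1)}+2\le1$, and $T_{1}$
supplies a descent.

Conversely let $\sigma$ and $\mathbf{T}$ be given. Put
$J:=\{a\mid\sigma(a)<\sigma(a+1)\}$ and
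$N:=\sum_{a\in J}\theta_{a}E_{\sigma(a+1),\sigma(a)}$, with $\theta_{a}$ as
in Proposition \ref{construction}. For $i\neq1$, Lemma \ref{tableau} and
Proposition \ref{completion} give $R_{i}\in C_{i}$ whose strictly lower
triangular part is $\Res_{x_{i}}N$. Let $\Delta$ be the diagonal part of
$-\diag(e_{1},\ldots,e_{n})-\sum_{i\neq1}R_{i}$, and put
\[
 R_{1}:=\Res_{x_{1}}N+\sum_{a\notin J}E_{\sigma(a+1),\sigma(a)}+\Delta
 +\sum_{a=2}^{n}\eta_{a}E_{1,\sigma(a)}.
\]
For any numbers $\eta_{a}$, the matrix $\sum_{i}R_{i}/(z-x_{i})$ satisfies
(\ref{infty}), because the $e_{a}$ are distinct.

In the basis $v_{\sigma(1)},\ldots,v_{\sigma(n)}$, the matrix $R_{1}$ has
diagonal entries $c_{a}$, nonzero subdiagonal entries $\gamma_{a}$, the
entries $\eta_{a}$ in the first row, and zeros elsewhere. So it is cyclic,
with characteristic polynomial
\[
 \prod_{a=1}^{n}(y-c_{a})
 -\sum_{a=2}^{n}\eta_{a}\gamma_{1}\cdots\gamma_{a-1}\prod_{b>a}(y-c_{b}).
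\]
By the choice of the $\eta_{a}$, the coefficients of $y^{n-2},\ldots,y^{0}$
can be made arbitrary. The coefficient of $y^{n-1}$ is the right one by the
Fuchs relation. Thus we can achieve $R_{1}\in C_{1}$, and the connection is
irreducible by Lemma \ref{sub}.
\end{proof}

\begin{exa}\label{sharp}
Let $\mathbf{e}=(1,0,-1)$, and take four simple poles of spectral types
$(1^{3})$, $(2,1)$, $(2,1)$, $(2,1)$ with generic exponents of sum zero.
Every $\mathbf{T}$ has five descents in all, while admissibility of
$\mathbf{e}$ requires six. But $(1,-1,0)$ is admissible, so there is a
solution. Hence $\rho\ge2$ cannot be replaced by $\rho\ge1$ in Theorem
\ref{main}.
\end{exa}

\section{Indecomposable parabolic bundles and complexity}
Throughout this section all $k_{i}$ are $1$.

\subsection{Parabolic structures on a given bundle}
A {\em parabolic structure} of type $(\mu^{1},\ldots,\mu^{p})$ on
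$\mathcal{E}$ consists of a flag $F_{i,0}\supset F_{i,1}\supset\cdots$ in
the fibre $F_{i,0}$ at each $x_{i}$, with
$\dim F_{i,j-1}/F_{i,j}=\mu^{i}_{j}$. Given numbers $\xi_{i,j}$, a
{\em $\xi$-connection} is a logarithmic connection whose residues satisfy
$(R_{i}-\xi_{i,j})F_{i,j-1}\subset F_{i,j}$. By a theorem of Crawley-Boevey
(Theorem 7.1 in \cite{C2}), a parabolic bundle has a $\xi$-connection if
and only if every indecomposable direct summand $(\mathcal{E}',F')$
satisfies
\begin{equation}\label{weil}
 \deg\mathcal{E}'+\sum_{i,j}\xi_{i,j}\dim F'_{i,j-1}/F'_{i,j}=0.
\end{equation}
The case $e_{1}=e_{n}$ is covered by Kac's theorem, so we exclude it.

\begin{thm}\label{parabolic}
Suppose that $e_{1}>e_{n}$ and that two of the $\mu^{i}$ equal $(1^{n})$.
Then $\mathcal{E}$ has an indecomposable parabolic structure of type
$(\mu^{1},\ldots,\mu^{p})$ if and only if $\mathbf{e}$ is admissible.
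\end{thm}
\begin{proof}
Consider the hyperplane $\sum\mu^{i}_{j}\xi_{i,j}=-\deg\mathcal{E}$. Let
$\beta^{i}_{j}$ be integers with $\sum_{j}\beta^{i}_{j}=r$ for all $i$,
where $0<r<n$. The form $\sum\beta^{i}_{j}\xi_{i,j}$ is constant on the
hyperplane only if $\beta^{i}_{j}=(r/n)\mu^{i}_{j}$, which is impossible at
a complete flag. So for a very general point $\xi$ of the hyperplane, the
semisimple classes $C_{i}$ with eigenvalues $\xi_{i,j}$ of multiplicities
$\mu^{i}_{j}$ have spectral types $\mu^{i}$ and generic exponents.

An indecomposable structure has a $\xi$-connection. Its residues lie in the
$C_{i}$, and it is irreducible by Lemma \ref{sub}. Conversely, a solution
for $\mathbf{C}$ is a $\xi$-connection for the flags built from the
eigenspaces of its residues. By genericity no proper summand can satisfy
(\ref{weil}), so this structure is indecomposable. Now apply Theorem
\ref{main}.
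\end{proof}

\subsection{NP-completeness}
By Theorem \ref{main}, once the Fuchs relation holds, the problem for an
unbalanced bundle and $\rho\ge2$ depends only on $\mathbf{e}$ and the
$\mu^{i}$. We take these as the input.

\begin{thm}\label{np}
For unbalanced $\mathcal{E}$ and $\rho\ge2$, the existence of a solution is
an NP-complete problem, and so is the existence of an indecomposable
parabolic structure. This holds even if the input is written in unary. The
classes may be required to have one eigenvalue each.
\end{thm}
\begin{proof}
Both problems are equivalent to admissibility, for which $\mathbf{T}$ is a
certificate. For hardness we use numerical matching with target sums. Its
input consists of positive integers $\alpha_{j},\beta_{j},\gamma_{j}$,
$j=1,\ldots,m$, with $\sum\alpha_{j}+\sum\beta_{j}=\sum\gamma_{j}$. The
question is whether there are permutations $\sigma,\tau$ with
$\alpha_{\sigma(i)}+\beta_{\tau(i)}=\gamma_{i}$ for all $i$. This problem
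is NP-complete for unary input (problem SP17 in \cite{GJ}).

Put $L:=1+2\max_{j}\max\{\alpha_{j},\beta_{j},\gamma_{j}\}$ and $n:=3L$.
Define $\mathbf{e}$ by $e_{n}=0$ and
\[
 e_{a}-e_{a+1}=m-c_{a},\qquad
 c_{a}:=\#\{j\mid a=L-\alpha_{j}\}+\#\{j\mid a=2L+\beta_{j}\}.
\]
Then $0\le c_{a}\le m$ and $e_{1}-e_{n}=m(n-3)\ge2$. For $i\le m$ let
$C_{i}$ be the nilpotent class with Jordan blocks of sizes
\[
 \lambda^{i}=(L+\gamma_{i},\,L+\gamma_{i},\,L-2\gamma_{i}).
\]
Let $C_{m+1}$ and $C_{m+2}$ be the classes of single Jordan blocks with
eigenvalues $0$ and $-(\deg\mathcal{E})/n$. The Fuchs relation holds.

A partition of $n$ is dominated by $\lambda^{i}$ if and only if its parts
are at most $L+\gamma_{i}$. By Lemma \ref{tableau}, $\mathbf{e}$ is thus
admissible if and only if there are sets
$K_{1},\ldots,K_{m}\subset\{1,\ldots,n-1\}$ such that
\begin{itemize}
\item[(i)] each $a$ belongs to at most $c_{a}$ of them,
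\item[(ii)] successive elements of $K_{i}\cup\{0,n\}$ differ by at most
$L+\gamma_{i}$.
\end{itemize}

Suppose that such sets exist. We have $c_{a}=0$ for $L\le a\le2L$, and
$L+\gamma_{i}<2L$. Hence each $K_{i}$ has an element less than $L$ and an
element greater than $2L$. The sum of the $c_{a}$ over each of these two
ranges is $m$. Therefore
\[
 K_{i}=\{L-\alpha_{\sigma(i)},\,2L+\beta_{\tau(i)}\}
\]
for some permutations $\sigma,\tau$. Condition (ii) gives
$\alpha_{\sigma(i)}+\beta_{\tau(i)}\le\gamma_{i}$, and summing over $i$
shows that equality holds. Conversely, if $\sigma,\tau$ solve the matching
problem, these sets $K_{i}$ satisfy (i) and (ii).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} D.~V.~Anosov and A.~A.~Bolibruch,
{\em The Riemann-Hilbert problem}, Vieweg, 1994.

\bibitem{BDP} I.~Biswas, A.~Dan and A.~Paul,
{\em Criterion for logarithmic connections with prescribed residues},
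arXiv:1703.09864.

\bibitem{Bo} P.~Boalch,
{\em Symplectic manifolds and isomonodromic deformations},
Adv. Math. \textbf{163} (2001), 137--205.

\bibitem{C1} W.~Crawley-Boevey,
{\em On matrices in prescribed conjugacy classes with no common invariant
subspace and sum zero}, Duke Math. J. \textbf{118} (2003), 339--352.

\bibitem{C2} W.~Crawley-Boevey,
{\em Indecomposable parabolic bundles and the existence of matrices in
prescribed conjugacy class closures with product equal to the identity},
Publ. Math. IH\'ES \textbf{100} (2004), 171--207.

\bibitem{CH} W.~Crawley-Boevey and A.~Hubery,
{\em The Deligne-Simpson problem}, arXiv:2509.11998.

\bibitem{DS} V.~G.~Drinfeld and V.~V.~Sokolov,
{\em Lie algebras and equations of Korteweg-de Vries type},
J. Soviet Math. \textbf{30} (1985), 1975--2036.

\bibitem{Ga} D.~Gale, {\em A theorem on flows in networks},
Pacific J. Math. \textbf{7} (1957), 1073--1082.

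\bibitem{GS} C.~Gantz and B.~Steer,
{\em Gauge fixing for logarithmic connections over curves and the
Riemann-Hilbert problem}, arXiv:alg-geom/9504016.

\bibitem{GJ} M.~R.~Garey and D.~S.~Johnson,
{\em Computers and intractability}, Freeman, 1979.

\bibitem{Hit} {\em The Hitchin fibration for twisted Higgs bundles over the
projective line}, preprint, arXiv:2612.14024.

\bibitem{JMU} M.~Jimbo, T.~Miwa and K.~Ueno,
{\em Monodromy preserving deformation of linear ordinary differential
equations with rational coefficients I}, Physica D \textbf{2} (1981),
306--352.

\bibitem{Kac} V.~G.~Kac,
{\em Infinite root systems, representations of graphs and invariant
theory}, Invent. Math. \textbf{56} (1980), 57--92.

\bibitem{Kos} V.~P.~Kostov, {\em The Deligne-Simpson problem -- a survey},
J. Algebra \textbf{281} (2004), 83--108.

\bibitem{KL} M.~Krupnik and A.~Leibman,
{\em Jordan structures of strictly lower triangular completions of
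nilpotent matrices}, Integral Equations Operator Theory \textbf{23} (1995),
459--471.

\bibitem{KR} M.~Krupnik and L.~Rodman,
{\em Completions of partial Jordan and Hessenberg matrices},
Linear Algebra Appl. \textbf{212/213} (1994), 267--287.

\bibitem{LV} H.~Larson and S.~Vemulapalli,
{\em Brill-Noether theory of smooth curves in the plane and on Hirzebruch
surfaces}, arXiv:2408.12678.

\bibitem{L} E.~Letellier,
{\em Higgs bundles and indecomposable parabolic bundles over the projective
line}, arXiv:1609.04875.

\bibitem{Sa} D.~S.~Sage,
{\em Meromorphic connections on the projective line with specified local
behavior}, arXiv:2212.14108.

\bibitem{Sh} C.~Shu, {\em The tame Deligne-Simpson problem},
arXiv:2509.11841.

\bibitem{Si} C.~Simpson,
{\em The Hodge filtration on nonabelian cohomology},
Proc. Sympos. Pure Math. \textbf{62}, Part 2 (1997), 217--281.

\bibitem{St} R.~P.~Stanley, {\em Enumerative combinatorics}, vol.~2,
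Cambridge University Press, 1999.

\bibitem{W} W.~Wasow,
{\em Asymptotic expansions for ordinary differential equations},
Interscience, 1965.
\end{thebibliography}
\end{document}
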